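\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\Q}{\mathbf Q}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\tbz}{\triangle_\lambda}
\newcommand{\riz}{R_{\triangle_\lambda}}
\newcommand{\F}{\dot F^{\beta,r}_{\lambda,q}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\left\|#1\right\|_*}

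\begin{document}

\title{\Large\bf Commutators of the Riesz Transform and of Fractional Integrals\\ in the Bessel Setting: the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract:} Let $\lambda>0$ and let $\tbz=-\frac{d^2}{dx^2}-\frac{2\lambda}x\frac d{dx}$ act on $\Rp$ with the measure $x^{2\lambda}dx$. We determine all symbols $b$ whose commutator with the Bessel Riesz transform, or with $\tbz^{-\alpha/2}$, maps $L^p$ into the Triebel--Lizorkin space $\F$. The parameters $1<p,q<\infty$, $1\le r\le\infty$, $0<\beta<1$ and $0<\alpha<2\lambda+1$ are arbitrary. We also characterize the $L^p$--$L^q$ boundedness of $[b,\tbz^{-\alpha/2}]$ for all these $p,q,\alpha$. This extends a theorem of Betancor, Duong, Lee, Li and Wick and settles two problems that they left open.
\end{minipage}
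\end{center}

\section{Introduction and Statement of Main Results}

\subsection{Background}

Harmonic analysis for the Bessel operator
$$\tbz=-\frac{d^2}{dx^2}-\frac{2\lambda}{x}\frac{d}{dx},\qquad \lambda>0,$$
goes back to Muckenhoupt and Stein \cite{MS}. The underlying measure on $\Rp=(0,\infty)$ is $dm=x^{2\lambda}dx$, and all Lebesgue spaces below refer to it. It has dimension $\Q=2\lambda+1$ at the origin and dimension $1$ elsewhere.

Duong, Li, Wick and Yang \cite{DLWY} showed that the commutator $[b,\riz]$ of the Riesz transform is bounded on $L^p$ exactly when $b\in{\rm BMO}_\lambda$. Betancor, Duong, Lee, Li and Wick \cite{BDLLW} then carried results of Paluszy\'nski \cite{P} over to this setting. By \cite[Theorem 1.3]{BDLLW}, $[b,\riz]$ maps $L^p$ to $\dot F^{\beta,\infty}_{\lambda,p}$ if and only if $b$ lies in the Lipschitz space $\Lambda^\beta=\dot B^{\beta,\infty}_{\lambda,\infty}$. By \cite[Theorem 1.8]{BDLLW}, the same condition is sufficient for $[b,\tbz^{-\alpha/2}]:L^p\to\dot F^{\beta,\infty}_{\lambda,q}$ when $0<\alpha<1$ and $1/p-1/q=\alpha/\Q$. Three questions arise.

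\medskip
\noindent{\bf Question 1}: When does $[b,\riz]$ map $L^p$ to $\F$, for arbitrary $p,q,r$?

In $\mathbb R^n$ the case $p=q=r$ is due to Youssfi \cite{Y}. Cohn and Verbitsky \cite{CV} studied the analogous problem for Hankel operators by factorizing tent spaces.

\medskip
\noindent{\bf Question 2}: Is $b\in\Lambda^\beta$ necessary in \cite[Theorem 1.8]{BDLLW}? If not, what is the right condition?

\medskip
\noindent{\bf Question 3}: When does $[b,\tbz^{-\alpha/2}]$ map $L^p$ to $L^q$?

The last two questions are left open in \cite{BDLLW}. In $\mathbb R^n$, with $1/p-1/q=\alpha/n$, the answers are $\Lambda^\beta$ by \cite{P} and BMO by Chanillo \cite{Ch}. Schatten class properties of $[b,\tbz^{-\alpha/2}]$ on $L^2$ were recently obtained by Hyt\"onen and Wu \cite{HW}.

We answer the three questions, with no relation imposed among the exponents.

\subsection{Main results}

Let $\D$ be the family of intervals $(k2^j,(k+1)2^j]$, $k\ge0$, $j\in\mathbb Z$. For an interval $I$ we write $|I|$ for its length, $x_I$ for its right endpoint, $\av u_I$ for the $m$-average of $u$, and $aI$ for the concentric dilate intersected with $\Rp$. For $J\in\D$ put
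$$\omega_J(u)=\inf_{c\in\mathbb C}\av{|u-c|}_{3J},\qquad e_J(u)=\inf_{\ell\ {\rm affine}}\av{|u-\ell|}_{3J}.$$
The symbol $b$ is any complex function that is $m$-integrable on bounded sets. Operator norms are computed on bounded functions with bounded support, and may be infinite.

\begin{defn}\label{def:F}
For $0\le\beta<1$, $1\le r\le\infty$ and $I\in\D\cup\{\Rp\}$ let
$$S^{\beta,r}_Iu(x)=\big\|\big(|J|^{-\beta}\omega_J(u)\big)_{J\in\D,\ x\in J\subseteq I}\big\|_{\ell^r},\qquad u^\sharp_I=S^{0,\infty}_Iu .$$
For $\beta>0$ and $1<q<\infty$ let $\|u\|_{\F}=\|S^{\beta,r}_{\Rp}u\|_q$. The local size of the symbol is measured by
$$\nu^{\beta,r}_q(I)=\|S^{\beta,r}_Ib\|_q^q,\qquad \nu_q(I)=\|b_I^\sharp\|_q^q .$$
\end{defn}

For $1<r\le\infty$ this is an equivalent norm, modulo constants, on the Triebel--Lizorkin space of \cite{BDLLW}; see Section \ref{s:not}. For $r=1$ we take it as the definition. Our first result answers {\bf Question 1}.

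\begin{thm}\label{thm:R}
Let $1<p,q<\infty$, $1\le r\le\infty$ and $0<\beta<1$. Then $\|[b,\riz]\|_{L^p\to\F}$ is comparable to
\begin{itemize}
\item[\rm(a)] $\|b\|_{\dot F^{\beta,r}_{\lambda,s}}$, where $1/s=1/q-1/p$, if $q<p$;
\item[\rm(b)] $\displaystyle\sup_{I\in\D}\big(\nu_q^{\beta,r}(I)/m(I)\big)^{1/q}$, if $q=p$;
\item[\rm(c)] $\displaystyle\sup_{J\in\D}\frac{e_J(b)}{|J|^\beta m(J)^{1/p-1/q}}+\sup_{J=(0,2^n]}\frac{\omega_J(b)}{|J|^\beta m(J)^{1/p-1/q}}$, if $q>p$.
\end{itemize}
\end{thm}

For $r=\infty$, (b) is \cite[Theorem 1.3]{BDLLW}. Away from the origin, (c) is a H\"older--Zygmund condition of order $\beta+1/p-1/q\in(0,2)$. So the class of symbols does not collapse to the constants when this order exceeds $1$.

For fractional integrals we need the following quantities from potential theory on trees \cite{ARS,COV}.

\begin{defn}\label{def:H}
Let $\alpha>0$, $1<p,q<\infty$, $\nu:\D\to[0,\infty)$ and $\rho_J=|J|^{\alpha p'}m(J)^{1-p'}$. With $I,J$ running over $\D$ and $0/0=0$, set
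$$\cH^\alpha_{p,q}(\nu)=\begin{cases}
\displaystyle\sup_I\ \nu(I)^{1/q}\Big(\sum_{J\supseteq I}\rho_J\Big)^{1/p'},&p<q,\\[12pt]
\displaystyle\sup_I\Big(\frac1{\nu(I)}\sum_{J\subseteq I}\rho_J\nu(J)^{p'}\Big)^{1/p'},&p=q,\\[12pt]
\displaystyle\Big(\sum_I\rho_I\nu(I)^{p'}\Big(\sum_{J\supseteq I}\rho_J\nu(J)^{p'-1}\Big)^{s/q'}\Big)^{1/s},\quad&p>q,\ \ \frac1s=\frac1q-\frac1p .
\end{cases}$$
If $\nu$ takes the value $\infty$, we set $\cH^\alpha_{p,q}(\nu)=\infty$.
\end{defn}

\begin{thm}\label{thm:I}
Let $0<\alpha<\Q$, $1<p,q<\infty$, $1\le r\le\infty$ and $0<\beta<1$. Then
\begin{align}
\|[b,\tbz^{-\alpha/2}]\|_{L^p\to\F}&\sim\cH^\alpha_{p,q}(\nu^{\beta,r}_q)+\cH^{\alpha-\beta}_{q',p'}(\nu_{p'}),\label{mainF}\\
\|[b,\tbz^{-\alpha/2}]\|_{L^p\to L^q}&\sim\cH^\alpha_{p,q}(\nu_q)+\cH^{\alpha}_{q',p'}(\nu_{p'}).\label{mainL}
\end{align}
The second term in \eqref{mainF} is omitted when $\alpha\le\beta$.
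\end{thm}

This answers {\bf Questions 2} and {\bf 3}. For $p<q$ the conditions are of Morrey type. To state them, let
$$\Phi_{\alpha,p}(I)=x_I^{\alpha-\Q/p}\times\begin{cases}(x_I/|I|)^{1/p-\alpha},&\alpha p<1,\\ (\log(2x_I/|I|))^{1/p'},&\alpha p=1,\\ 1,&\alpha p>1.\end{cases}$$

\begin{cor}\label{cor}
Let $p<q$ in Theorem \ref{thm:I}, and read $\beta=0$ for the target $L^q$.
\begin{itemize}
\item[\rm(a)] If $\alpha\ge\Q/p$ or $\alpha-\beta\ge\Q/q'$, only constant symbols give a bounded commutator. Otherwise, with $I$ running over all bounded intervals,
$$\|[b,\tbz^{-\alpha/2}]\|_{L^p\to L^q}\sim\sup_I\Phi_{\alpha,p}(I)\|b-\av b_I\|_{L^q(I)}+\sup_I\Phi_{\alpha,q'}(I)\|b-\av b_I\|_{L^{p'}(I)},$$
$$\|[b,\tbz^{-\alpha/2}]\|_{L^p\to\F}\sim\sup_{J\in\D}\Phi_{\alpha,p}(J)\|S_J^{\beta,r}b\|_q+\sup_I\Phi_{\alpha-\beta,q'}(I)\|b-\av b_I\|_{L^{p'}(I)},$$
the last term being omitted when $\alpha\le\beta$.
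\item[\rm(b)] Let $1/p-1/q=\alpha/\Q$. Then $b\in{\rm BMO}_\lambda$ is sufficient for boundedness into $L^q$, and $b\in\Lambda^\beta$ is sufficient for boundedness into $\dot F^{\beta,\infty}_{\lambda,q}$. Neither condition is necessary, whatever the parameters.
\end{itemize}
\end{cor}

We do not treat the endpoints $p,q\in\{1,\infty\}$, or targets of smoothness $\beta\le0$ other than $L^q$.

The main difficulty in Theorem \ref{thm:I} is to rule out cancellation between the two halves of the commutator. We do this with test functions adapted to the level sets of a potential, in the spirit of Maz'ya's truncation method \cite{Ma}. We also use the median method \cite{LOR2,Hy} and, following Hyt\"onen \cite{Hy}, random signs.

Section 2 contains kernel estimates and dyadic lemmas, and Section 3 the estimates common to both operators. Theorem \ref{thm:R} is proved in Section 4, Theorem \ref{thm:I} in Section 5, and Corollary \ref{cor} in Section 6.

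\section{Preliminaries}

\subsection{Notation and Oscillations}\label{s:not}

We write $T_0=\riz$ and $T_\alpha=\tbz^{-\alpha/2}$, with kernels $K_\alpha$, and drop the index when it is clear. The target $L^q$ is assigned the parameters $(\beta,r)=(0,\infty)$. Throughout,
$$\gamma=\alpha-\beta,\qquad\theta=(1/p-1/q)_+,\qquad 1/s=(1/q-1/p)_+ .$$
Implicit constants depend only on $\lambda$ and the exponents. Intervals that index sums and suprema are dyadic unless stated otherwise. We write $J^{(a)}$ for the ancestor of $J$ of length $2^a|J|$, and
$$\omega_J=\omega_J(b),\quad e_J=e_J(b),\quad b_J=\av b_{3J},\quad \T_n=\{J\subseteq(0,2^n]:|J|\ge2^{-n}\}.$$
We call $(k2^j,(k+1)2^j]$ a \emph{boundary interval} if $k\le1$ and a \emph{Whitney interval} if $k\in\{2,3\}$. The Whitney intervals partition $\Rp$, and each non-boundary dyadic interval lies in one of them.

Since $m(I)\sim|I|x_I^{2\lambda}$, any two intervals $I\subseteq I'$ satisfy
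\begin{equation}\label{dbl}
(|I|/|I'|)^{\Q}\ls m(I)/m(I')\ls|I|/|I'| .
\end{equation}
Let $M$ be the uncentered maximal operator, $M_tf=(M|f|^t)^{1/t}$, and $\cM f(x)=\sup m(I)^\theta\av{|f|}_I$, the supremum being over all intervals containing $x$. The fractional maximal theorem and H\"older's inequality give
\begin{equation}\label{frmax}
\|g\,\cM f\|_q\ls\|g\|_s\|f\|_p .
\end{equation}

Telescoping gives $|b_J-b_L|\ls\sum_{J\subseteq I\subseteq L}\omega_I$, and $|b-b_J|\ls\omega_J+\sum_{|L|\le|J|}\omega_L\one_L$ a.e.\ on $3J$. Hence, for $t\ge1$,
\begin{equation}\label{tel}
\av{|(b-b_J)g|^t}_{3J}^{1/t}\ls\sum_{L\subseteq3J,\ |L|\le|J|}\Big(\frac{m(L)}{m(J)}\Big)^{1/t}\omega_L\av{|g|^t}^{1/t}_{3L}.
\end{equation}
If $\ell_J$ is a minimizer for $e_J(u)$, then $|\ell_J-\ell_{J^{(1)}}|\ls e_{J^{(1)}}(u)$ on $3J$. Adding up the changes of slope gives Marchaud's inequality: for $J\subseteq V$,
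\begin{equation}\label{march}
\omega_J(u)+|J||\ell_J'|\ls\frac{|J|}{|V|}\omega_V(u)+\sum_{J\subsetneq L\subseteq V}\frac{|J|}{|L|}e_L(u).
\end{equation}

Let $I(x,\tau)=(x-\tau,x+\tau)\cap\Rp$. For $0<\beta<1<q<\infty$ and $1<r\le\infty$, the usual Triebel--Lizorkin norm is equivalent to the $L^q$ norm of $\|(2^{k\beta}\av{|u-u(x)|}_{I(x,2^{-k})})_k\|_{\ell^r}$; see \cite{MY,WHYY}. By telescoping and Young's inequality this function is a.e.\ comparable to $S^{\beta,r}_{\Rp}u(x)$. This justifies Definition \ref{def:F}.

\subsection{Kernel Estimates}

With $j(z)=z^{1/2-\lambda}J_{\lambda-1/2}(z)$, a bounded function, the heat kernel is
$$W_t(x,y)=\frac{(xy)^{1/2-\lambda}}{2t}e^{-\frac{x^2+y^2}{4t}}I_{\lambda-1/2}\Big(\frac{xy}{2t}\Big)=\int_0^\infty e^{-t\xi^2}j(x\xi)j(y\xi)\,dm(\xi).$$
We have $W_t1=1$. The asymptotics of the Bessel functions give the standard bounds
\begin{equation}\label{gauss}
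W_t+\sqrt t\,|\partial_xW_t|+t|\partial_tW_t|\ls\frac{e^{-c(x-y)^2/t}}{m(I(x,\sqrt t))},\qquad W_t\gs\frac{\one_{\{|x-y|\le\sqrt t\}}}{m(I(x,\sqrt t))}.
\end{equation}
For $0<\alpha<\Q$ we integrate these in $K_\alpha=\Gamma(\alpha/2)^{-1}\int_0^\infty W_t\,t^{\alpha/2-1}dt$ and obtain
\begin{equation}\label{ker}
K_\alpha(x,y)\sim\int_{|x-y|}^\infty\frac{\tau^{\alpha-1}d\tau}{m(I(x,\tau))},\qquad|\partial_xK_\alpha(x,y)|\ls\int_{|x-y|}^\infty\frac{\tau^{\alpha-2}d\tau}{m(I(x,\tau))}.
\end{equation}
Put
$$U_Jf=\sum_{L\supseteq J}|L|^\alpha\av{|f|}_L,\qquad\mu_Jf=\sup_{L\supseteq J}|L|^\alpha\av{|f|}_L.$$
For $\alpha>0$ and $f\ge0$ it follows that
\begin{equation}\label{model}
T_\alpha f\sim\sum_L|L|^\alpha\av f_{3L}\one_L,\qquad\av{T_\alpha f}_{3J}\ls U_J(Mf).
\end{equation}

The Riesz transform is a Calder\'on--Zygmund operator \cite{MS,BDT}. It is given by the principal value of the kernel $K_0=\partial_xK_1$, where, for $x<y$,
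\begin{align*}
K_1(x,y)=K_1(y,x)&=\frac1\pi\int_0^\pi\frac{(\sin\vartheta)^{2\lambda-1}d\vartheta}{(x^2+y^2-2xy\cos\vartheta)^\lambda}\\
&=\frac{c_\lambda}{y^{2\lambda}}\,{}_2F_1\Big(\lambda,\tfrac12;\lambda+\tfrac12;\frac{x^2}{y^2}\Big)=\frac{c_\lambda}{(x+y)^{2\lambda}}\,{}_2F_1\Big(\lambda,\lambda;2\lambda;\frac{4xy}{(x+y)^2}\Big).
\end{align*}
The logarithmic expansion of the last function at $1$ (see \cite[\S15.8]{DLMF}) shows that $K_1=a_1\log|x-y|+a_2$, with $a_1,a_2$ smooth on $\Rp^2$ and $a_1(x,x)=-x^{-2\lambda}/\pi$. We use this near the diagonal and the power series away from it, and find the following.
\begin{itemize}
\item[(K1)] $|\partial_x^iK_0(x,y)|\ls|x-y|^{-i}/m(I(x,|x-y|))$ for $i\le2$. In particular, the second bound in \eqref{ker} holds for $\alpha=0$.
\item[(K2)] For $x<y$, $K_0(x,y)=y^{-\Q}k(x/y)$, where $k$ is odd and analytic on $(-1,1)$, $k'(0)>0$, and $k(t)\sim t/(1-t)$ on $(0,1)$.
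\item[(K3)] For $0<\delta<1$ and $x,y\in[1,5]$, $\ (y-x)K_0(x,y)y^{2\lambda}=1/\pi+O(|x-y|^\delta)$.
\item[(K4)] For $x\in[1,5]$ and $y>0$, $\ |\partial_x^2((x-y)K_0(x,y))|\ls|x-y|^{-1}(1+y)^{-\Q}$.
\end{itemize}

\begin{lem}\label{l:osc}
Let $t=1$ if $\alpha>0$ and $1<t<\infty$ if $\alpha=0$. Then
$$\omega_J(T_\alpha f)\ls\sum_{L\supseteq J}\frac{|J|}{|L|}|L|^\alpha\av{|f|^t}_{3L}^{1/t},\qquad e_J(T_0f)\ls\sum_{L\supseteq J}\frac{|J|^2}{|L|^2}\av{|f|^t}_{3L}^{1/t}.$$
If $f$ vanishes on $3P$ for some $P\supsetneq J$, then for $x,x'\in3J$,
$$|T_\alpha f(x)-T_\alpha f(x')|\ls\sum_{L\supseteq P}\frac{|J|}{|L|}|L|^\alpha\av{|f|}_{3L}.$$
\end{lem}

\begin{proof}
The last claim follows from the gradient bound in \eqref{ker}. For $\alpha=0$ the first two follow from the $L^t$ boundedness of $T_0$, applied to $f\one_{3J^{(1)}}$, and from (K1), applied to the rest of $f$. For $\alpha>0$ split the heat integral at time $|J|^2$. Use the size bound in \eqref{gauss} for small times and the gradient bound for large times.
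\end{proof}

\subsection{Dyadic Lemmas}

For a nonnegative sequence $(c_J)_{J\in\D}$ let
$$\nn{c_J}=\Big\|\big\|(|J|^{-\beta}c_J\one_J)_J\big\|_{\ell^r}\Big\|_q .$$
The lemmas of this subsection are variants of known ones, and we include the proofs.

\begin{lem}\label{l:ad}
If $\delta>\beta>\delta'$ and $a\ge0$, then
$$\Big\|\sum_{L\supseteq J^{(a)}}\Big(\frac{|J|}{|L|}\Big)^\delta c_L\Big\|_*\ls2^{-a(\delta-\beta)}\nn{c_J},\qquad\Big\|\sum_{L\subseteq3J,\ |L|\le|J|}\Big(\frac{|J|}{|L|}\Big)^{\delta'}\frac{m(L)}{m(J)}c_L\Big\|_*\ls\nn{c_J}.$$
\end{lem}

\begin{proof}
The first bound is Young's inequality at each point. For the second, note that $(g_j)\mapsto(\sum_{|J|=2^{-j}}\av{g_j}_{3J}\one_J)$ is bounded on $L^q(\ell^r)$. This is the Fefferman--Stein inequality if $r>1$, and is dual to the maximal theorem if $r=1$. So the terms with $|L|=2^{-k}|J|$ contribute $O(2^{-k(\beta-\delta')})\nn{c_J}$.
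\end{proof}

A family $\cS\subseteq\D$ is \emph{Carleson} if $\sum_{P\in\cS,\,P\subseteq J}m(P)\le Cm(J)$ for all $J\in\D$.

\begin{lem}\label{l:car}
\begin{itemize}
\item[\rm(a)] $\|\sum c_J\one_{5J}\|_q\ls\|\sum c_J\one_J\|_q$.
\item[\rm(b)] If $w,G\ge0$ and $\sum_{L\subseteq J}c_Lm(L)\le\int_Jw\,dm$ for all $J$, then $\sum c_Jm(J)\inf_JG\le\int wG\,dm$.
\item[\rm(c)] Suppose that $c$ is supported on a Carleson family, or that $\sum_{L\subseteq J}c_Lm(L)\ls c_Jm(J)$ for all $J$. Then $\|\sum c_J\one_J\|_q\ls\|\sup c_J\one_J\|_q$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows by duality from $\int_{5J}|g|\,dm\ls m(J)\inf_JMg$. For (b), take $c$ finitely supported, apply the hypothesis to the maximal $J$ in its support with $\inf_JG>\tau$, and integrate in $\tau$. For (c), let $c^*=\sup c_J\one_J$ and pair with $g\in L^{q'}$. In the first case apply (b) to the indicator of the family, with $G=c^*Mg$. In the second take $w=Cc^*$ and $G=Mg$.
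\end{proof}

In particular, \eqref{dbl} and \eqref{frmax} give
\begin{equation}\label{hls}
\Big\|\sum_Jm(J)^\theta\av{|f|}_J\one_J\Big\|_q\ls\|f\|_p\qquad\text{if }p<q.
\end{equation}
The next lemma is a form of the factorization in \cite{CV}.

\begin{lem}\label{l:fac}
Let $q<p$ and $S=\|(|J|^{-\beta}c_J\one_J)_J\|_{\ell^r}$. If $\nn{c_J\av f_J}\le A\|f\|_p$ for all $f\ge0$, then $\|S\|_s\ls A$.
\end{lem}

\begin{proof}
We may assume that $c$ is finitely supported. Let $d_J=|J|^{-\beta}c_J$ and $f=S^{s/p}$. Then $\av f_J\ge\|(d_L)_{L\supseteq J}\|_{\ell^r}^{s/p}$, so $\|(d_J\av f_J\one_J)_J\|_{\ell^r}\gs S^{1+s/p}=S^{s/q}$. Hence $\|S\|_s^{s/q}\ls A\|S\|_s^{s/p}$.
\end{proof}

We shall use the following \emph{stopping construction}. Fix $n$ and $f\ge0$ with $\av f_{(0,2^n]}>0$. For $J\subseteq(0,2^n]$ let $u_J$ be either $\mu_Jf$ or, if $\alpha>0$, $U_Jf$, computed with the intervals $L\in\T_n$ only. There is a constant $\Lambda\ge2$ such that the maximal $L\subset P$ with $u_L>\Lambda u_P$ cover at most half of $P$ in measure. For $\mu_J$ this is the weak type inequality. For $U_J$ it follows from $\sum_{L\subseteq P}|L|^\alpha\int_Lf\,dm\ls|P|^\alpha\int_Pf\,dm$.

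Start from $(0,2^n]$ and select these intervals repeatedly. This gives a Carleson family $\cS\subseteq\T_n$. If $\pi J$ is the smallest member of $\cS$ containing $J$, then $u_{\pi J}\le u_J\le\Lambda u_{\pi J}$.

\begin{lem}\label{l:pyth}
In this construction, with $u_J=0$ for $J\not\subseteq(0,2^n]$,
$$\nn{\omega_Ju_J}\sim\Big\|\sum_{P\in\cS}u_PS_P^{\beta,r}b\Big\|_q\sim\Big(\sum_{P\in\cS}u_P^q\,\nu_q^{\beta,r}(P)\Big)^{1/q}.$$
\end{lem}

\begin{proof}
We follow the Pythagoras theorem for sparse families; see \cite{HH}. Let $F_P=\|(|J|^{-\beta}\omega_J\one_J)_{\pi J=P}\|_{\ell^r}$. Then $F_P\le S^{\beta,r}_Pb\le\sum_{P'\in\cS,\,P'\subseteq P}F_{P'}$, and $u_P$ grows geometrically along $\cS$. So, up to constants, all three quantities lie between $\|\sup u_PF_P\|_q$ and $\|\sum u_PF_P\|_q$. The restrictions of the $F_P$ to the complements of the stopping children of $P$ have disjoint supports. On each stopping child $F_P$ is constant, and Lemma \ref{l:car}(c) applies to these constants. Thus the two extremes are comparable.
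\end{proof}

\begin{lem}\label{l:hardy}
Let $\alpha>0$ and $\nu=\nu_q^{\beta,r}$. The best constants in
$$\nn{\omega_JU_Jf}\le A\|f\|_p\qquad\text{and}\qquad\Big\|\sum_J|J|^\alpha\av{|f|}_JS^{\beta,r}_Jb\Big\|_q\le A\|f\|_p$$
are both comparable to $\cH^\alpha_{p,q}(\nu)$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is finite and $f\ge0$. By monotone convergence we may restrict to $\T_n$ the sum defining $U_J$, the sum in the second inequality, and the sums in Definition \ref{def:H}. The second left side dominates the first by Minkowski's inequality, and it is at most $\Lambda\|\sum_{\cS}u_PS_P^{\beta,r}b\|_q$.

Since $\nu$ is superadditive, there is a nonnegative measure $\sigma$ on $\T_n$ with $\nu(J)=\sum_{L\subseteq J}\sigma_L$. By Lemma \ref{l:pyth}, both left sides are comparable to $(\sum_L\sigma_Lu_L^q)^{1/q}$. What remains is Hardy's inequality on a tree, for which we recall the argument; compare \cite{ARS,COV}.

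For $g\ge0$ on $\T_n$ let $\bar g_J=\nu(J)^{-1}\sum_{L\subseteq J}\sigma_Lg_L$ and $\bar Mg(L)=\max_{J\supseteq L}\bar g_J$. The dual inequality reads $\|\sum_Jc_J\one_J\|_{p'}\ls A\|g\|_{\ell^{q'}(\sigma)}$, where $c_J=|J|^\alpha\nu(J)\bar g_J/m(J)$. By Lemma \ref{l:car}(c) its left side is comparable to $(\sum c_J^{p'}m(J))^{1/p'}$. So $A^{p'}$ is comparable to the best constant $C_0$ in
$$\sum_J\tau_J\bar g_J^{\,p'}\le C_0\|g\|^{p'}_{\ell^{q'}(\sigma)},\qquad\tau_J=\rho_J\nu(J)^{p'}.$$

If $p\le q$, Carleson's embedding theorem gives $C_0\sim\sup_I\nu(I)^{-p'/q'}\sum_{J\subseteq I}\tau_J$. This is the claim for $p=q$. For $p<q$ write $H=\cH^\alpha_{p,q}(\nu)$. Testing with $g=\one_{\{L\subseteq I\}}$ gives $H^{p'}\le C_0$. Conversely, we group the $J$ in each chain according to $\nu(J)\sim2^{-k}\nu(I)$ and get
$$\sum_{J\subseteq I}\tau_J=\sum_{L\subseteq I}\sigma_L\sum_{L\subseteq J\subseteq I}\rho_J\nu(J)^{p'-1}\ls H^{p'}\nu(I)\sum_{k\ge0}(2^{-k}\nu(I))^{p'\theta}\ls H^{p'}\nu(I)^{p'/q'}.$$

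If $q<p$, let $w_L=\sum_{J\supseteq L}\rho_J\nu(J)^{p'-1}$, so that $\sum_J\tau_J\bar h_J=\sum_L\sigma_Lh_Lw_L$ for all $h\geq0$. Jensen's inequality gives $C_0\le\|w\|_{\ell^{s/p'}(\sigma)}$. The choice $g=(\bar Mh)^{1/p'}$ and Doob's inequality give the converse, up to a constant. Finally, $w_L^{s/p'}\sim\sum_{I\supseteq L}\rho_I\nu(I)^{p'-1}w_I^{s/q'}$, because $s/p'=1+s/q'$. Summing against $\sigma$ finishes the proof.
\end{proof}

\section{Estimates Common to Both Operators}

Let $0\le\alpha<\Q$, and let $N$ be the norm of $[b,T]$ from $L^p$ to the target under consideration. For either target, $\nn{\omega_J([b,T]f)}\ls N\|f\|_p$. Put
$$\Theta=\sup_J|J|^\gamma m(J)^{-\theta}\omega_J\one_J .$$
Let $A_0$ and, for $\alpha>0$, $A_1$ be the best constants in
$$\nn{\omega_J\,\mu_Jf}\le A_0\|f\|_p,\qquad\nn{\omega_J\,U_Jf}\le A_1\|f\|_p .$$

\subsection{Two Pointwise Inequalities}

Changing the order of summation gives
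\begin{equation}\label{swap}
\sum_{L\supseteq J}\frac{|J|}{|L|}|L|^\alpha\av{|f|^t}_{3L}^{1/t}\sum_{J\subseteq I\subseteq L}\omega_I\ls\sum_{I\supseteq J}\frac{|J|}{|I|}\omega_I\,\mu_I(M_tf).
\end{equation}
Write $[b,T]f=(b-b_J)Tf-T((b-b_J)f)$. Lemma \ref{l:osc} and \eqref{swap} yield, with $t$ as in that lemma,
\begin{equation}\label{up}
\omega_J([b,T]f)\ls\av{|(b-b_J)Tf|}_{3J}+\sum_{L\supseteq J}\frac{|J|}{|L|}\Big(|L|^\alpha\av{|(b-b_L)f|^t}_{3L}^{1/t}+\omega_L\,\mu_L(M_tf)\Big).
\end{equation}
Now suppose that $h$ vanishes on $3P$, where $P\supsetneq J$. In the same decomposition write $Th=Th(x_J)+(Th-Th(x_J))$. The last part of Lemma \ref{l:osc} gives
\begin{equation}\label{low}
\omega_J|Th(x_J)|\le\omega_J([b,T]h)+C\sum_{L\supseteq P}\frac{|J|}{|L|}|L|^\alpha\av{(\omega_J+|b-b_J|)|h|}_{3L}.
\end{equation}

\subsection{Testing the Commutator}

Assume that $N<\infty$, and let $n_J=\sup\{\omega_J([b,T]f):|f|\le\one_{3J}\}$.

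\begin{lem}\label{l:rand}
For any countable family of bounded functions $h_i$ with bounded supports,
\begin{equation}\label{rand}
\big\|\sup_i\omega_J([b,T]h_i)\big\|_*\ls N\Big\|\sum_i|h_i|\Big\|_p .
\end{equation}
Moreover, $d^*=\sup_J|J|^{-\beta}m(J)^{-\theta}n_J\one_J$ satisfies $\|d^*\|_s\ls N$.
\end{lem}

\begin{proof}
It suffices to consider finite families. Let $\epsilon_j$ be independent random signs. Since $\omega_J$ is a seminorm, $\omega_J([b,T]h_i)\le\mathbb E\,\omega_J([b,T]\sum_j\epsilon_jh_j)$ for all $i$ and $J$. Minkowski's inequality gives \eqref{rand}.

For $p\le q$ the second claim is immediate. For $q<p$ restrict $d^*$ to $\T_n$ and put $d_J=|J|^{-\beta}n_J$. Consider the intervals $P$ that are maximal in $\{J\in\T_n:d_J>2^k\}$ for some $k\in\mathbb Z$. They satisfy $\sup d_P\one_P\ge d^*/2$ and $\sum d_P^{s/p}\one_P\ls(d^*)^{s/p}$. Apply \eqref{rand} to $h_P=d_P^{s/p}f_P$, where $f_P$ nearly attains $n_P$. With Lemma \ref{l:car}(a) this gives $\|d^*\|_s^{s/q}\ls N\|d^*\|_s^{s/p}$.
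\end{proof}

\begin{lem}\label{l:loc}
\begin{itemize}
\item[\rm(a)] If $\alpha>0$, then $|J|^\alpha\omega_J\ls n_J$.
\item[\rm(b)] If $\alpha=0$, $V$ is a Whitney interval, $J\subseteq V$ and $0<\delta<1$, then
$$e_J\ls n_J+\Big(\frac{|J|}{|V|}\Big)^\delta\omega_J,\qquad\omega_J\ls\sum_{J\subseteq L\subseteq V^{(2)}}\frac{|J|}{|L|}n_L .$$
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $I=3J$. The form $\Omega(f,g)=\int g\,[b,T]f\,dm$ is antisymmetric. For $|f|,|g|\le\one_I$ it follows that
$$|\Omega(f,g)|=\big|\Omega(f,g-\av g_I\one_I)-\av g_I\,\Omega(\one_I,f-\av f_I\one_I)\big|\le4n_Jm(I).$$
Split $I$ into sets $E,E'$ of equal measure such that ${\rm Re}\,b\ge c$ on $E$ and ${\rm Re}\,b\le c$ on $E'$. Since $K_\alpha\gs|J|^\alpha/m(I)$ on $I\times I$,
$${\rm Re}\,\Omega(\one_{E'},\one_E)\gs|J|^\alpha\int_I|{\rm Re}\,b-c|\,dm .$$
The imaginary part is treated in the same way.

(b) By scaling, $V=(2,3]$ or $V=(3,4]$. Then $3V\subset[1,5]$ and $3V^{(2)}=(0,8]$.

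\emph{Step 1: $\omega_V\ls n_0:=n_{V^{(2)}}$.} Let $I=[1,5]$, $I'=[6,7]$ and $c(y)=\av{(b-b(y))K_0(\cdot,y)}_I$. The kernel $D(x,y)=(b(x)-b(y))K_0(x,y)-c(y)$ satisfies
$$\Big|\int_I\int_{I'}D(x,y)f(y)g(x)\,dm(y)\,dm(x)\Big|\ls n_0\|f\|_\infty\|g\|_\infty .$$
By (K2), $1/K_0$ is smooth near $I\times I'$, so on $I\times I'$ it is the sum of an absolutely convergent double Fourier series. Hence $D/K_0=b(x)-b(y)-c(y)/K_0(x,y)$ satisfies the same bound.

For bounded $g$ on $I$ with mean zero let $b(g)=\int_Ibg\,dm$ and $H_g(y)=\int_Ig(x)K_0(x,y)^{-1}dm(x)$. We have shown that $\|b(g)-cH_g\|_{L^1(I')}\ls n_0\|g\|_\infty$. Eliminating $c$ gives
\begin{equation}\label{minor}
\|b(g_1)H_{g_2}-b(g_2)H_{g_1}\|_{L^1(I')}\ls n_0\|g_1\|_\infty\|g_2\|_\infty .
\end{equation}

We claim that two of the functions $H_g$ are linearly independent. If not, $\partial_x(1/K_0)$ is a product of a function of $x$ and a function of $y$ on $I\times I'$. With $k$ as in (K2), this forces $(1/k)'(t)$ to be a multiple of a power of $t$ on an interval, hence on $(0,1)$ by analyticity. Since $1/k$ is odd with a simple pole at $0$, we get $1/k(t)=C/t$. This contradicts $k(1-)=\infty$.

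Fix $g_1,g_2$ with $H_{g_1},H_{g_2}$ independent; they depend only on $\lambda$. Then \eqref{minor} gives $|b(g_1)|\ls n_0$. Applied to $g_1$ and an arbitrary $g$, it now gives $|b(g)|\ls n_0\|g\|_\infty$. Thus $\omega_V\ls n_0$.

\emph{Step 2.} Let $I=3J$. By (K3), for a.e.\ $x\in I$,
$$[b,T_0]\big((\cdot-x_J)\one_I\big)(x)-(x-x_J)[b,T_0]\one_I(x)=\int_I(b(x)-b(y))\Big(\frac1\pi+O(|J|^\delta)\Big)dy .$$
In mean over $I$, the left side is within $O(|J|n_J)$ of an affine function. Hence $e_J\ls n_J+|J|^\delta\omega_J$. Inserting this and Step 1 into \eqref{march}, we get
$$\frac{\omega_J}{|J|}\ls\sum_{J\subseteq L\subseteq V^{(2)}}\frac{n_L}{|L|}+\sum_{J\subsetneq L\subseteq V}|L|^\delta\frac{\omega_L}{|L|}.$$
The first sum increases as $J$ shrinks, and $\sum_L|L|^\delta\ls1$ along a chain. The discrete Gronwall inequality therefore removes the second sum.
\end{proof}

For a boundary interval $J$, the set $3J$ is a union of Whitney intervals $V$. Chaining consecutive ones gives
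\begin{equation}\label{chain}
\omega_J\ls\sum_{V\subseteq3J}\frac{m(V)}{m(J)}\omega_V .
\end{equation}

\begin{prop}\label{p:A0}
If $\alpha>0$, or if $\alpha=0$ and $q\le p$, then $\|\Theta\|_s+A_0\ls N$.
\end{prop}

\begin{proof}
Lemma \ref{l:loc} and \eqref{chain} give $\Theta\ls Md^*$. So $\|\Theta\|_s\ls N$ by Lemma \ref{l:rand}.

Run the stopping construction for $u_J=\mu_Jf$. Add to $\cS$ all boundary and Whitney intervals of $\T_n$, and define $\pi$ by the enlarged family. This family is still Carleson, $u_J\le\Lambda u_{\pi J}$, and
$$\Big\|\sum_{P\in\cS}u_P\,|P|^{-\alpha}\one_P\Big\|_p\ls\|f\|_p\qquad\text{if }\alpha=0 .$$
If $\alpha>0$ we make no such addition. In both cases $u_P\le|P|^\alpha\inf_PMf$ for $P\in\cS$. Let $X=\nn{\omega_Ju_J\one_{\T_n}(J)}$, which is finite, and fix an integer $a\ge1$.

The intervals with $|J|\ge2^{-a}|\pi J|$ form a Carleson family, and each of them satisfies $|J|^{-\beta}\omega_Ju_J\le C_a\inf_J\Theta\cM Mf$. By Lemma \ref{l:car}(c) and \eqref{frmax} they contribute at most $C_aN\|f\|_p$ to $X$.

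For the remaining $J$ let $P=\pi J$ and let $\widetilde P$ be the translate $P+2|P|$. Then
$$T\one_{\widetilde P}(x_J)\gs\sum_{L\supseteq P}|L|^\alpha\frac{m(P)}{m(L)}\ge|P|^\alpha .$$
For $\alpha>0$ this is \eqref{model}. For $\alpha=0$ it follows from (K2), because $P$ is not a boundary interval. Apply \eqref{low} to $\one_{\widetilde P}$, divide by $T\one_{\widetilde P}(x_J)$ and multiply by $u_P$. With $h_P=u_P|P|^{-\alpha}\one_{\widetilde P}$ and $\ep=(1-\beta)/2$ we obtain
\begin{align*}
\omega_Ju_J&\ls\omega_J([b,T]h_P)+\frac{|J|}{|P|}u_P\sum_{J\subseteq I\subseteq P^{(1)}}\omega_I\\
&\le\omega_J([b,T]h_P)+\frac{|J|}{|P|}u_P\,\omega_{P^{(1)}}+2^{-a\ep}\sum_{J\subseteq I\subseteq P}\Big(\frac{|J|}{|I|}\Big)^{1-\ep}\omega_Iu_I .
\end{align*}
Lemma \ref{l:car} gives $\|\sum_Ph_P\|_p\ls\|f\|_p$, so \eqref{rand} controls the first term. By Lemmas \ref{l:ad} and \ref{l:car}(c), the second has norm $O(\|\Theta\cM Mf\|_q)$ and the third has norm $O(2^{-a\ep}X)$. Thus $X\le C_aN\|f\|_p+C2^{-a\ep}X$. Choose $a$ large and let $n\to\infty$.
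\end{proof}

\section{The Riesz Transform: Proof of Theorem \ref{thm:R}}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
Choose $1<t<p$ with $\Q/t'<\beta$, and let $G=M_tf+M(T_0f)$. By \eqref{dbl}, for $L\subseteq3J$,
$$\Big(\frac{m(L)}{m(J)}\Big)^{1/t}\ls\Big(\frac{|J|}{|L|}\Big)^{\Q/t'}\frac{m(L)}{m(J)}.$$
So \eqref{up}, \eqref{tel} and Lemma \ref{l:ad} give $\nn{\omega_J([b,T_0]f)}\ls\nn{\omega_J\mu_JG}\ls A_0\|f\|_p$. Together with Proposition \ref{p:A0}, this shows that $N\sim A_0$ for $q\le p$.

If $q<p$, then $A_0\ls\|b\|_{\dot F^{\beta,r}_{\lambda,s}}$ by H\"older's inequality, and the converse is Lemma \ref{l:fac}. If $q=p$, testing with $f=\one_I$ gives $\nu^{\beta,r}_q(I)\le A_0^qm(I)$. The converse follows from Lemma \ref{l:pyth}, since $\sum_{P\in\cS}u_P^pm(P)\ls\|Mf\|_p^p$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Let $\varphi_J=|J|^\beta m(J)^\theta$ and $\delta=(\beta+\theta)/2<1$. If $J$ lies in a Whitney interval $V$, then $\varphi_J\sim\varphi_V(|J|/|V|)^{2\delta}$.

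\emph{Necessity.} We have $n_L\ls N\varphi_L$. For $J\subseteq V$, Lemma \ref{l:loc}(b) gives first $\omega_J\ls N\varphi_V(|J|/|V|)^\delta$ and then $e_J\ls N\varphi_J$. For a boundary interval, \eqref{chain} gives $e_J\le\omega_J\ls N\varphi_J$.

\emph{Sufficiency.} Suppose that the quantity in (c) is at most $1$, and let $\ell_J$ be a minimizer for $e_J$. Telescoping the $\ell_L$ gives $|b-\ell_J|\ls\varphi_J$ a.e.\ on $3J$, and more generally
\begin{equation}\label{sup}
\|b-\ell_J\|_{L^\infty(3L)}\ls\sum_{J\subseteq I\subseteq L}\frac{|L|}{|I|}\varphi_I,\qquad L\supseteq J .
\end{equation}
Let $1<t<p$, $G=M(M_tf)+M(T_0f)$, $g_J=\varphi_J\inf_JG$ and $u=[b,T_0]f$. By \eqref{hls}, $\nn{g_J}\ls\|f\|_p$. By Lemma \ref{l:ad} it suffices to show that
\begin{equation}\label{goal}
\omega_J(u)\ls\sum_{L\supseteq J}\frac{|J|}{|L|}g_L .
\end{equation}
If $J$ is a boundary or Whitney interval, then so is every $L\supseteq J$. Such $L$ satisfy $\omega_L\ls\varphi_L$, hence $\|b-b_L\|_{L^\infty(3L)}\ls\varphi_L$. Now \eqref{goal} follows from \eqref{up}.

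Otherwise $J\subsetneq V$ for a Whitney interval $V$, and we rescale so that $|V|=1$. Write
$$u=[b-\ell_J,T_0]f+\ell_J'\,[x,T_0]f .$$
By Lemma \ref{l:osc} and \eqref{sup}, $e_J([b-\ell_J,T_0]f)\ls\sum_{I\supseteq J}(|J|/|I|)^2g_I$. By \eqref{march}, $|J||\ell_J'|\ls|J|^\delta$. Using (K3) for $f\one_{3J^{(1)}}$ and (K4) for the rest of $f$, we find
$$e_J([x,T_0]f)\ls\big(|J|^{1+\delta}+|J|^2\log(2/|J|)\big)\inf_JMf\ls|J|^{1+\delta}\inf_JG .$$
Altogether $e_J(u)\ls\sum_{I\supseteq J}(|J|/|I|)^2g_I$ for all $J\subsetneq V$. Insert this into \eqref{march} for $u$, and use \eqref{goal} for $V$ to bound $e_V(u)\le\omega_V(u)$. This gives \eqref{goal} for $J$.
\end{proof}

\section{Fractional Integrals: Proof of Theorem \ref{thm:I}}

Now $\alpha>0$. By Lemma \ref{l:hardy}, $A_1$ is comparable to the first term on the right of \eqref{mainF} or \eqref{mainL}. Let $B$ be the $L^p$--$L^q$ norm of
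$$\cB f=\sum_J|J|^\gamma\av{|(b-b_J)f|}_{3J}\one_J .$$
In view of the next lemma, the theorem amounts to $N\sim A_1+B$.

\subsection{Sufficiency}

\begin{lem}\label{l:B}
\begin{itemize}
\item[\rm(a)] If $\gamma>0$, then $B\sim\cH^\gamma_{q',p'}(\nu_{p'})$.
\item[\rm(b)] If $\gamma\le\theta$, then $B\ls A_0\le A_1$.
\end{itemize}
\end{lem}

\begin{proof}
Iterating the Calder\'on--Zygmund decomposition, as in \cite{LOR1}, gives a Carleson family of intervals $L\subseteq J$, with uniform constant, such that $|b-\av b_J|\ls\sum_L\omega_L\one_L$ a.e.\ on $J$. Apply this to $J$ and its neighbors. Lemma \ref{l:car}(b) yields
\begin{equation}\label{lerner}
\int_{3J}|(b-b_J)f|\,dm\ls\sum_{J'\subseteq3J,\ |J'|=|J|}\int b^\sharp_{J'}Mf\,dm .
\end{equation}
Let $0\le g\in L^{q'}$ be nonzero, $G=Mg$ and $G_J=\inf_JG$. Then
\begin{equation}\label{Z}
\int g\,\cB f\,dm\ls\int Z\,Mf\,dm,\qquad Z=\sum_J|J|^\gamma G_J\,b_J^\sharp .
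\end{equation}

(a) The upper bound follows from \eqref{Z} and Lemma \ref{l:hardy}, with $(\gamma,q',p',0,\infty)$ in place of $(\alpha,p,q,\beta,r)$. Conversely, by duality $Z_1=\sum_J|J|^\gamma\av g_J|b-b_J|\one_{3J}$ satisfies $\|Z_1\|_{p'}\ls B\|g\|_{q'}$. Moreover,
$$\omega_L\sum_{J\supseteq L}|J|^\gamma\av g_J\le\av{Z_1}_{3L}\le\inf_LMZ_1 .$$
So Lemma \ref{l:hardy} gives the lower bound.

(b) We have $\|\Theta\|_s\ls A_0$, by testing with $\one_J$ if $p\le q$ and by Lemma \ref{l:fac} if $q<p$. If $p<q$, then \eqref{dbl} gives $|J|^\gamma b_J^\sharp\ls A_0m(J)^\theta$, and \eqref{hls} gives $\|Z\|_{p'}\ls A_0\|g\|_{q'}$.

Let $q\le p$, so that $\gamma\le0$. Put $\Psi=\sup_L|L|^{-\beta}\omega_L\,\mu_L(G^{q'/p})\one_L$. Then $\|\Psi\|_q\le A_0\|G\|_{q'}^{q'/p}$. Fix $0<\ep<\min(1,p/q')$. For $x\in L\subseteq J\subseteq P$,
$$|J|^\gamma\omega_L\le|L|^\gamma\omega_L\le\Theta(x)^{1-\ep}\Big((|J|/|P|)^\alpha G_P^{-q'/p}\Psi(x)\Big)^\ep .$$
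Group the intervals $J\ni x$ according to $2^k<G_J\le2^{k+1}$, and take for $P$ the largest interval of the group. Summing over $J$ and then over $2^k<G(x)$, we get $Z\ls\Theta^{1-\ep}\Psi^\ep G^{1-\ep q'/p}$. Since
$$\frac{1-\ep}s+\frac\ep q+\Big(\frac1{q'}-\frac\ep p\Big)=\frac1{p'},$$
H\"older's inequality gives $\|Z\|_{p'}\ls A_0\|g\|_{q'}$.
\end{proof}

\begin{proof}[Proof that $N\ls A_1+B$]
Let $\beta>0$. By \eqref{tel}, \eqref{model} and Lemma \ref{l:ad},
\begin{equation}\label{first}
\nn{\av{|b-b_J|\,T|f|}_{3J}}\ls\nn{\omega_JU_J(Mf)}\ls A_1\|f\|_p .
\end{equation}
Now \eqref{up} and Lemma \ref{l:ad} give the claim.

For the target $L^q$, let $A_1'$ and $B'$ be the constants $A_1$ and $B$ for the pair $(q',p')$. By Lemmas \ref{l:hardy} and \ref{l:B}(a),
\begin{equation}\label{dual}
B'\sim A_1,\qquad A_1'\sim B .
\end{equation}
For $f,g\ge0$, \eqref{model} and $|b(x)-b(y)|\le|b(x)-b_J|+|b(y)-b_J|$ give
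$$\iint|b(x)-b(y)|K_\alpha(x,y)f(y)g(x)\,dm(y)\,dm(x)\ls\int(g\,\cB f+f\,\cB g)\,dm .$$
Hence $N\ls B+B'\ls B+A_1$.
\end{proof}

\subsection{Necessity}

Assume that $N<\infty$. By Proposition \ref{p:A0}, $\|\Theta\|_s+A_0\ls N$. The key step is to bound $A_1$ using only a small multiple of $B$.

\begin{prop}\label{p:A1}
For every integer $a\ge1$ we have $A_1\le C_aN+C2^{-a(1-\beta)}B$, with $C$ independent of $a$.
\end{prop}

\begin{proof}
Let $f\ge0$ be bounded, nonzero and of bounded support. Put
$$v_L=|L|^\alpha\av f_{3L},\qquad Y_J=\sum_{L\supseteq J}v_L,\qquad Y=\sum_Lv_L\one_L .$$
Clearly $Y\ge Y_L$ on $L$. There are constants $0<c_1\le1\le C_1$ such that
$$\av Y_L\le C_1Y_L,\qquad Y\ge c_1Y_L\ \text{ on }3L .$$
The first bound holds because $\alpha>0$. For the second, note that if $x\in3I$ and $I'\ni x$ has length $2|I|$, then $3I\subseteq3I'$. Define
$$h_k=Mf\cdot\one_{\{2^{k-1}<Y\le2C_12^k\}},\qquad k\in\mathbb Z .$$
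These functions are bounded, and their supports are bounded because $Y$ vanishes at infinity. Also $\sum_kh_k\ls Mf$.

Given $J$, let $P=J^{(a)}$ and let $k$ be the largest integer with $2C_12^k<c_1Y_P$. Then $h_k$ vanishes on $3P$. Consider the intervals $L\supseteq J$ with $2^{k-1}<Y_L\le2^k$. By Chebyshev's inequality $h_k=Mf$ on at least half of such an $L$, so $\av{h_k}_{3L}\gs\av f_{3L}$. Since $Y_J>2^k$, the sum of $v_L$ over these $L$ is at least $2^{k-1}-\sup_{L\supseteq J}v_L$. As $2^k\sim Y_P$, \eqref{model} gives
$$U_Jf\ls Y_J\le Y_P+a\sup_{L\supseteq J}v_L\ls Th_k(x_J)+a\,\mu_J(Mf).$$
Multiply by $\omega_J$, and use \eqref{low}, \eqref{swap} and $h_k\le Mf$:
\begin{align*}
\omega_JU_Jf\ls{}&\sup_k\omega_J([b,T]h_k)+a\sum_{I\supseteq J}\frac{|J|}{|I|}\omega_I\,\mu_I(MMf)\\
&+\sum_{L\supseteq J^{(a)}}\frac{|J|}{|L|}|L|^\alpha\av{|b-b_L|Mf}_{3L}.
\end{align*}
The implicit constant does not depend on $a$. By \eqref{rand} and Lemma \ref{l:ad}, the norms of the three terms are at most constant multiples of $N\|f\|_p$, $aA_0\|f\|_p$ and $2^{-a(1-\beta)}B\|f\|_p$.
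\end{proof}

To bound $B$ in terms of $A_1$, we recover a nonnegative function from the oscillations of its potential.

\begin{lem}\label{l:inv}
Let $0<\beta<\min(\alpha,1)$, and let $\phi\ge0$ be integrable with bounded support. Then
$$|J|^\gamma\av\phi_J\ls D:=\sup_{L\supseteq J}|L|^{-\beta}\omega_L(T\phi).$$
\end{lem}

\begin{proof}
Let $t=|J|^2$, $\delta=\min(\alpha,1)$ and $h(\tau)=W_\tau T\phi(x_J)$. Since $W_\tau1=1$, \eqref{gauss} and telescoping give $|h'(\tau)|\ls D\tau^{\beta/2-1}$ for $\tau\ge t$. As $\beta<\delta<2$,
$$E:=\int_0^\infty\frac{h(t)-h(t+\tau)}{\tau^{1+\delta/2}}\,d\tau\ls D\,t^{(\beta-\delta)/2}.$$
On the other hand, $h(\tau)=\int_0^\infty e^{-\tau\xi^2}\xi^{-\alpha}\psi(\xi)\,dm(\xi)$, where $\psi(\xi)=j(x_J\xi)\int j(y\xi)\phi(y)\,dm(y)$ is bounded. Fubini's theorem gives $E=c\,W_t\tbz^{-(\alpha-\delta)/2}\phi(x_J)$ with $c>0$, where $\tbz^0$ is the identity. By positivity and \eqref{gauss}, $E\gs|J|^{\alpha-\delta}\av\phi_J$.
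\end{proof}

Let $H_n=(2^n,2^{n+1}]$, and define
$$\widetilde b=\sum_n(b-b_{H_n})\one_{H_n},\qquad\eta=\sum_n\eta_n\one_{H_n},\quad\eta_n=\omega_{(0,2^{n+2}]},$$
$$M_{\rm loc}\phi=\sup_n\sup_{J\subseteq H_n}|J|^\gamma\av{|\phi|}_J\one_J .$$
For a function $w$, let $B(w)$ be the $L^p$--$L^q$ norm of $f\mapsto M_{\rm loc}(wf)$.

\begin{prop}\label{p:B}
Let $\theta<\gamma<\Q/q'$. Then
$$B(\eta)\ls N,\qquad B\ls N+B(\widetilde b),\qquad B\ls N+A_1 .$$
\end{prop}

\begin{proof}
Inside $H_n$, measure is proportional to length up to constants. Since $\gamma>\theta$, for $x\in I\subseteq H_n$ we therefore have
\begin{equation}\label{geo}
|I|^\gamma\Big(\eta_n+\sum_{I\subseteq J\subseteq H_n}\omega_J\Big)\ls\Theta(x)\,m(I)^\theta .
\end{equation}
So $M_{\rm loc}(\eta f)\ls\Theta\cM f$, which gives the first bound.

For the second, let $f\ge0$, and let $H_n$ be the last of the $H_k$ that meets $3J$. Then $\av{|b-b_J|f}_{3J}\le2\av{|b-b_{H_n}|Mf}_{3J}$. On $H_k$, $k\le n$, we have $|b-b_{H_n}|\ls|\widetilde b|+\sum_{k\le i<n}\eta_i$. If $J$ is not a boundary interval, then $3J$ meets at most two of the $H_k$. If it is, then $H_i\subseteq3J$ for all $i<n$, and we use $\int_0^{2^{i+1}}Mf\,dm\ls\int_{H_i}MMf\,dm$. In both cases
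$$\av{|b-b_J|f}_{3J}\ls\av\phi_{3J},\qquad\phi=(|\widetilde b|+\eta)MMf .$$
By Lemma \ref{l:car}, $\|\cB f\|_q\ls\|\sup_J|J|^\gamma\av\phi_J\one_J\|_q$. The only intervals missing from $M_{\rm loc}$ are the $(0,2^n]$, and
$$2^{n(\gamma+\Q/q)}\av\phi_{(0,2^n]}\sim\sum_{k<n}2^{(n-k)(\gamma-\Q/q')}\,2^{k(\gamma+\Q/q)}\av\phi_{H_k}.$$
Since $\gamma<\Q/q'$, Young's inequality gives $\|\cB f\|_q\ls\|M_{\rm loc}\phi\|_q$. This proves the second bound.

We turn to the third. For the target $L^q$, the commutator also has norm $N$ from $L^{q'}$ to $L^{p'}$. Proposition \ref{p:A1} for that pair and \eqref{dual} give $B\sim A_1'\ls N+B'\sim N+A_1$.

For $\beta>0$ we estimate $B(\widetilde b)$. Let $f\ge0$ be bounded with bounded support. Choose $f_n$ with $|f_n|=f\one_{H_n}$ and $\phi_n:=(b-b_{H_n})f_n\ge0$. For $x\in H_n$, Lemma \ref{l:inv} gives
$$M_{\rm loc}(\widetilde bf)(x)\ls\sup_{L\ni x}|L|^{-\beta}\omega_L(T\phi_n).$$
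Moreover,
$$\omega_L(T\phi_n)\le\omega_L([b,T]f_n)+\av{|b-b_L|\,Tf}_{3L}+|b_L-b_{H_n}|\,\omega_L(Tf_n).$$
The first two terms are controlled by \eqref{rand} and \eqref{first}. Call the third $E_L$, and let $\Psi=\sup_J|J|^{-\beta}\omega_JU_J(Mf)\one_J$, so that $\|\Psi\|_q\ls A_1\|f\|_p$. If $L\supseteq H_n$, then \eqref{model} gives
$$|L|^{-\beta}E_L\ls|L|^{-\beta}\sum_{H_n\subseteq J\subseteq L}\omega_JU_J(Mf)\ls\Psi(x).$$
If $L\subsetneq H_n$, Lemma \ref{l:osc} gives
$$|L|^{-\beta}E_L\ls\sum_{L\subseteq J\subseteq H_n}\omega_J\sum_{I\supseteq L}\Big(\frac{|L|}{|I|}\Big)^{1-\beta}|I|^\gamma\av f_{3I}.$$
The terms with $I\supseteq J$ add up to $O(\Psi(x))$. By \eqref{geo}, those with $I\subsetneq J$ add up to $O(\Theta(x)\cM f(x))$. Hence $B(\widetilde b)\ls N+A_1$.
\end{proof}

\begin{proof}[Proof that $A_1+B\ls N$]
\emph{Case 1: $\gamma\le\theta$.} Lemma \ref{l:B}(b) gives $B\ls A_0\ls N$, and Proposition \ref{p:A1} gives $A_1\ls N$.

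\emph{Case 2: $\theta<\gamma<\Q/q'$.} Propositions \ref{p:A1} and \ref{p:B} give $B\le C_aN+C2^{-a(1-\beta)}B$. This proves the claim if $B<\infty$. To remove this assumption, let
$$b^\ep(x)=\frac1\ep\int_1^{1+\ep}b(\tau x)\,d\tau,\qquad0<\ep<1 .$$
The operator $T$ is homogeneous, and $S^{\beta,r}_{\Rp}(u(\tau\cdot))(x)\ls S^{\beta,r}_{\Rp}u(\tau x)$ for $1\le\tau\le2$. By Minkowski's inequality, $[b^\ep,T]$ has norm $O(N)$ uniformly in $\ep$. Also $|\widetilde{b^\ep}|\le C_\ep\eta$, where $\eta$ is formed from $b$. The first two bounds of Proposition \ref{p:B} show that the constant $B$ of $b^\ep$ is finite. So $A_1+B\ls N$ holds for $b^\ep$, uniformly in $\ep$. Since $b^\ep\to b$ in $L^1$ on bounded sets, Fatou's lemma gives the same for $b$.

\emph{Case 3: $\gamma\ge\Q/q'$.} We show that $b$ is constant. From $\|\Theta\|_s<\infty$ we get $\omega_{(0,2^n]}=O(2^{n(\Q/p-\Q/q-\gamma)})$, and the exponent is negative. So $\av{|b|}_{(0,2^n]}$ stays bounded as $n\to\infty$. Let $f$ be bounded, with bounded support and mean zero. By homogeneity, symmetry and \eqref{ker}, $K_\alpha(x,y)=cx^{\alpha-\Q}+O(yx^{\alpha-\Q-1})$ for $y<x/2$, with $c>0$. So, for large $x$,
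$$[b,T]f(x)=-cx^{\alpha-\Q}\int bf\,dm+O\big((1+|b(x)|)x^{\alpha-\Q-1}\big).$$
If $\int bf\,dm\ne0$, then $\omega_V([b,T]f)\ge c'|V|^{\alpha-\Q}$ for all large Whitney intervals $V$. But $\sum_{|V|\geq1}|V|^{(\gamma-\Q)q+\Q}=\infty$, which contradicts $N<\infty$. Thus $\int bf\,dm=0$ for all such $f$, and $b$ is constant. This completes the proof of Theorem \ref{thm:I}.
\end{proof}

\section{The Proof of Corollary \ref{cor}}

\begin{proof}
(a) For $J\supseteq I$ we have $\rho_J^{1/p'}\sim|J|^{\alpha-1/p}(x_I+|J|)^{-2\lambda/p}$. So $(\sum_{J\supseteq I}\rho_J)^{1/p'}$ is infinite if $\alpha\ge\Q/p$, and is comparable to $\Phi_{\alpha,p}(I)$ otherwise. The same holds with $(\gamma,q')$ in place of $(\alpha,p)$. The maximal theorem and the dual form of \eqref{lerner} give
$$\nu_q(J)^{1/q}\ls\|b-b_J\|_{L^q(3J)}\ls\sum_{J'\subseteq3J,\ |J'|=|J|}\nu_q(J')^{1/q},$$
and likewise for $p'$. Every bounded interval lies in some $3J$ of comparable length. Now (a) follows from Theorem \ref{thm:I}.

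(b) Here $\theta=\alpha/\Q$, so $|J|^\alpha\ls m(J)^\theta$. Hence
$$|J|^\alpha m(J)^{-1/p}\ls m(J)^{-1/q},\qquad|J|^\gamma m(J)^{-1/q'}\ls|J|^{-\beta}m(J)^{-1/p'}.$$
Suppose that $b\in\Lambda^\beta$, or that $\beta=0$ and $b\in{\rm BMO}_\lambda$, with norm at most $1$. Then $\omega_J\ls|J|^\beta$. So $\nu^{\beta,\infty}_q(I)\ls m(I)$ and $\nu_{p'}(I)\ls|I|^{\beta p'}m(I)$, and both terms in Theorem \ref{thm:I} are finite.

For the counterexample, note that $\alpha>\theta$ because $\Q>1$. Choose $0<\ep<\min(1/q,1/p',\alpha-\theta)$ with $\ep\ne\beta$, and $\chi\in C_c^\infty(1/2,2)$ equal to $1$ near $1$. Let
$$b(x)=|x-1|^{\beta-\ep}\chi(x).$$
Then $b\notin\Lambda^\beta$ if $\beta>0$, and $b\notin{\rm BMO}_\lambda$ if $\beta=0$.

Only intervals $J$ for which $3J$ meets $[1/2,2]$ matter. They satisfy $\omega_J\ls|J|(|J|+{\rm dist}(J,1))^{\beta-\ep-1}$ if $|J|\le1$, and $\omega_J\ls|J|^{-\Q}$ otherwise. Hence
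$$S^{\beta,1}_{\Rp}b(x)+b^\sharp_{\Rp}(x)\ls|x-1|^{-\ep}\one_{(0,4]}(x)+(1+x)^{-\Q}.$$
For $|J|>1$, the functions $\nu_q^{\beta,r}$ and $\nu_{p'}$ are bounded, and so are the weights $\Phi$. For $|J|\le1$,
$$\nu_q^{\beta,r}(J)^{1/q}\ls|J|^{1/q-\ep},\qquad\nu_{p'}(J)^{1/p'}\ls|J|^{\beta+1/p'-\ep}.$$
By the choice of $\ep$, these exponents are strictly larger than $(1/p-\alpha)_+$ and $(1/q'-\gamma)_+$, respectively. So the conditions in (a) hold, and the commutator is bounded.
\end{proof}

\end{document}
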